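\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\WMMS}{\mathsf{WMMS}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\fr}{\operatorname{frac}}

\title{Weighted Maximin Shares for Chores:\\ Less Than Four Suffices, and $\ee$ Is Necessary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well weighted maximin shares (WMMS) can be approximated when $m$ indivisible chores are divided among $n$ agents with arbitrary weights and additive costs.
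The best bounds we know of place the optimal ratio between $2$ and $12$.
We improve both.
We show that a $3.95$-WMMS allocation always exists, and that it can be found in polynomial time by a picking sequence that depends only on the weights.
We also show that no ratio below $\ee\approx 2.718$ can be guaranteed.
When each weight is at most $\eta$ times the average of the weights before it, we prove that the optimal ratio tends to exactly $\ee$ as $\eta\to 0$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A set $M$ of $m$ indivisible chores has to be divided among a set $N$ of $n$ agents.
Agent $i$ has an additive cost function $c_i$ and a weight $w_i>0$, which measures how much of the work she is expected to do.
Ideally her cost would be at most a $w_i/\sum_j w_j$ fraction of $c_i(M)$, but a single chore already makes this impossible.
The \emph{maximin share} (MMS) of Budish~\cite{Budish} is the standard benchmark that accounts for indivisibility, and Farhadi et al.~\cite{Farhadi} extended it to unequal weights.
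In the weighted version, agent $i$ divides the items as nearly in proportion to the weights as she can, according to her own costs.
Her \emph{weighted maximin share} is then
\[
\WMMS_i = w_i\cdot \min_{(A_1,\dots,A_n)}\ \max_{j\in N}\frac{c_i(A_j)}{w_j},
\]
where the minimum ranges over all partitions of $M$.
An allocation is $\alpha$-WMMS if every agent $i$ has cost at most $\alpha\cdot\WMMS_i$.
The question is which $\alpha$ can always be guaranteed.

\paragraph{Approximating WMMS.}
For goods, the optimal guarantee is a $1/n$ fraction of the share~\cite{Farhadi}.
The case of chores has proved harder to pin down.
Aziz, Chan and Li~\cite{ACL} initiated its study and proved a lower bound of $4/3$.
Wang, Li and Lu~\cite{WLL} gave an $O(\log n)$ approximation, and showed that the optimal ratio for two agents is $(\sqrt3+1)/2$.
Constant ratios were obtained by Li, Wang and Xing~\cite{LWX} and by Seddighin and Seddighin~\cite{SS}.
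The former paper also proves a lower bound of $2$.
The constants we know of from these works are $12$ and $20$, respectively, and we are not aware of better bounds on either side.

\paragraph{Rounding on a Line.}
Our approach resembles one used for a different problem.
Wu, Zhang and Zhou~\cite{WZZ} asked how much money is needed to make an allocation proportional.
They sort the items so that all agents rank them alike, allocate the resulting line fractionally, and round.
Although one agent may lose almost a whole item in the rounding, they exploit the order of the agents along the line to show that the \emph{average} loss is at most one quarter.
They do not consider weighted maximin shares.
Our algorithm for these shares also sorts, allocates fractionally and rounds, with spare capacity taking the place of money.

\subsection{Our Results}

We begin with an impossibility result, which rules out the possibility that the known lower bound of $2$ is tight.

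\smallskip\noindent
\textbf{Result 1.}
For every $\alpha<\ee$, there is an instance that has no $\alpha$-WMMS allocation.
\smallskip

The hard instance suggests the algorithm.
We list the agents by decreasing weight and the chores by decreasing cost.
We then slide a window over the agents, spanning a factor of $\ee$ in cumulative weight, and share each chore among the agents in the window.
This costs every agent at most $\ee$ times her share.

Rounding up is not an option, since one extra chore can cost a light agent far more than her share.
We therefore scale the fractions up by a factor $\gamma$ and round down.
Each agent loses less than one chore, which shows that $\gamma=2$ is enough.
As in~\cite{WZZ}, an amortized count does better: the net loss is only $0.45$ chores per agent on average, and so $\gamma=1.45$ is enough.

\smallskip\noindent
\textbf{Result 2.}
Every instance has a $1.45\,\ee$-WMMS allocation, and a $3.95$-WMMS allocation can be computed in polynomial time.
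The algorithm uses only the weights and the agents' rankings of the chores.
\smallskip

In particular, the algorithm never computes the shares, which is an NP-hard task.
Our last result identifies a family of weights for which the two bounds meet.
We call the weights \emph{$\eta$-steep} if, in decreasing order, each weight is at most $\eta$ times the average of those before it.

\smallskip\noindent
\textbf{Result 3.}
For $0<\eta\le 1/9$, the optimal ratio over instances with $\eta$-steep weights lies between $(1-2\eta)\,\ee$ and $(1+3\sqrt\eta)\,\ee$.
\smallskip

For general weights we do not determine the exact constant: a factor of $1.45$ remains between Results~1 and~2.

\subsection{Other Related Works}

With equal weights, WMMS is the usual maximin share.
For chores, Huang and Segal-Halevi~\cite{HS} achieve the ratio $13/11$, and Ezra and Garbuz~\cite{EG} prove a lower bound of $31/30$.
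Feige and Huang~\cite{FH} study chores with unequal weights under a different benchmark, the AnyPrice share.
They obtain picking sequences by rounding fractional allocations of the sorted chores, and our rounding step is of the same kind.
Our fractional allocation and its analysis are specific to WMMS.
The window can be viewed as a fractional form of randomized doubling, a standard source of the constant $\ee$ in online algorithms~\cite{CK}.

On the side of subsidies, Garg, Sharma and Wu~\cite{GSW} recently extended the bound of~\cite{WZZ} to weighted agents and to mixtures of goods and chores.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the notation and records the one property of WMMS that our algorithm needs.
Results~1, 2 and~3 are proved in Sections~\ref{sec:lower}, \ref{sec:general} and~\ref{sec:steep}, respectively.
Section~\ref{sec:conclusion} lists what remains open.

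\section{Preliminary}\label{sec:prelim}

Let $N=\{1,\dots,n\}$ and $M=\{1,\dots,m\}$.
Costs are nonnegative and additive, so $c_i(A)=\sum_{p\in A}c_i(p)$.
An allocation $\bX=(X_1,\dots,X_n)$ is a partition of $M$ into $n$ possibly empty bundles.
The value $\WMMS_i$ does not change when all weights are multiplied by the same number, so we do not normalize them.

We index the agents so that $w_1\ge\dots\ge w_n>0$, and we set $w_i=0$ for $i>n$.
Let
\[
S_0=0,\qquad S_i=w_1+\dots+w_i\quad (i\ge1),\qquad \ell_i=\ln\frac{S_i}{S_{i-1}}\quad(i\ge2).
\]
Since $\ell_i=\ln(1+w_i/S_{i-1})$, the sequence $\ell_2,\ell_3,\dots$ is non-increasing.
Moreover,
\begin{equation}\label{eq:ell}
\frac{w_i}{S_i}\le \ell_i\le\frac{w_i}{S_{i-1}}\qquad(i\ge 2).
\end{equation}
We write $\fr(y)=y-\lfloor y\rfloor$.

\begin{definition}[$\alpha$-WMMS]
An allocation $\bX$ is $\alpha$-WMMS if $c_i(X_i)\le\alpha\cdot\WMMS_i$ for every $i\in N$.
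\end{definition}

\begin{lemma}\label{lem:prefix}
For every agent $i$ and every set $A$ of $P$ chores, we have $c_i(A)\le S_P\cdot\WMMS_i/w_i$.
\end{lemma}
\begin{proof}
Take a partition $(A_1,\dots,A_n)$ with $c_i(A_j)\le w_j\cdot\WMMS_i/w_i$ for all $j$.
The set $A$ meets at most $P$ of these bundles, and any $P$ weights sum to at most $S_P$.
\end{proof}

\section{A Lower Bound on the Approximation Ratio}\label{sec:lower}

Our instance has many levels of agents, and one group of chores for each level.
An agent finds the earlier groups prohibitively costly.
These groups are so small that they hardly affect her share.
She finds all remaining groups equally costly, and as costly as her share permits.

\paragraph{The Instance.}
Fix $0<\epsilon<1/4$.
Let $r=1+\epsilon$ and $L=\lceil 1/\epsilon^2\rceil$, and let $K\ge 6r^L/\epsilon$ be an integer.
Define $\delta_1=r$ and $\delta_k=\epsilon r^{k-1}$ for $2\le k\le L$, so that $\delta_1+\dots+\delta_k=r^k$.
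For each $k\in\{1,\dots,L\}$:
\begin{itemize}
\item \emph{level} $k$ consists of $n_k=K^{2k-2}$ agents, each of weight $\omega_k=\delta_k/n_k$;
\item \emph{group} $k$ consists of $m_k=K^{2k-1}$ chores.
\end{itemize}
Note that $\omega_1>\dots>\omega_L$, and that level $1$ contains only agent $1$.
Let
\[
\rho_k=(1-2\epsilon)\cdot\ee\cdot r^{k-1}\ln r .
\]
For an agent of level $k$, a chore of group $h$ costs $3\omega_k$ if $h<k$, and costs $\rho_k/m_h$ if $h\ge k$.

\begin{lemma}\label{lem:pack}
In this instance, $\WMMS_i\le w_i$ for every agent $i$.
\end{lemma}
\begin{proof}
Let $i$ belong to level $k$.
We regard every agent $j$ as a bin of capacity $w_j$.
It suffices to pack all chores into these bins, with sizes given by $c_i$.

The groups $h<k$ contain at most $2K^{2k-3}$ chores in all.
Their total size is therefore at most $6\delta_k/K\le\epsilon$, and we put them into bin $1$.

Next we process the groups $h=k,\dots,L$ in order.
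We put each chore of group $h$ into any bin of level at most $h$ that has room for it.
Applying the inequality $\ee\ln y\le y$ with $y=r^{h-k+1}$, we see that groups $k,\dots,h$ have total size
\begin{equation}\label{eq:groups}
(h-k+1)\,\rho_k=(1-2\epsilon)\,r^{k-1}\cdot\ee\ln\bigl(r^{h-k+1}\bigr)\le(1-2\epsilon)\,r^h .
\end{equation}
Hence groups $1,\dots,h$ have total size at most $\epsilon+(1-2\epsilon)r^h\le(1-\epsilon)r^h$.

Suppose that some chore of group $h$ fits in none of the permitted bins.
By~\eqref{eq:groups}, its size is at most $r^h/m_h$.
There are at most $2K^{2h-2}$ permitted bins, and their total capacity is $r^h$.
Their total load thus exceeds
\[
r^h-2K^{2h-2}\cdot\frac{r^h}{m_h}=\Bigl(1-\frac2K\Bigr)r^h\ge(1-\epsilon)\,r^h,
\]
which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:lower}
If the instance above has an $\alpha$-WMMS allocation, then $\alpha\ge(1-4\epsilon)\,\ee$.
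Consequently, no ratio below $\ee$ can be guaranteed for all instances.
\end{theorem}
\begin{proof}
We may assume $\alpha<3$.
By Lemma~\ref{lem:pack}, an agent of level $k$ has cost at most $\alpha\omega_k$ in the allocation.
In particular, she holds no chore from a group $h<k$.

Give each chore of group $h$ the price $1/m_h$, so that the total price is $L$.
Every chore held by an agent of level $k$ costs her exactly $\rho_k$ times its price.
Her bundle therefore has price at most $\alpha\omega_k/\rho_k$.
Summing over all agents gives
\[
L\le\alpha\sum_{k=1}^L\frac{\delta_k}{\rho_k}=\alpha\cdot\frac{1+L\epsilon}{(1-2\epsilon)\,\ee\ln r}.
\]
We have $\ln r\ge\epsilon/(1+\epsilon)$, and $L/(1+L\epsilon)\ge 1/(\epsilon+\epsilon^2)$ because $L\ge1/\epsilon^2$.
It follows that
\[
\alpha\ge\frac{(1-2\epsilon)\,\ee}{(1+\epsilon)^2}\ge(1-4\epsilon)\,\ee. \qedhere
\]
\end{proof}

\section{Agents with General Weights}\label{sec:general}

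We now turn to the upper bound.
Our first step is the reduction to a common order, which goes back to Bouveret and Lema\^itre~\cite{BL} and is also the first step in~\cite{WZZ}.

\begin{definition}[IDO]
An instance has identical ordering (IDO) if $c_i(1)\ge c_i(2)\ge\dots\ge c_i(m)$ for every agent $i$.
\end{definition}

Given any instance, let $c_i'(p)$ be the $p$-th largest of the numbers $c_i(1),\dots,c_i(m)$.
The resulting \emph{sorted instance} is IDO, and every agent has the same share in it as in the original instance.

\begin{lemma}\label{lem:ido}
Every allocation $\bX'$ of the sorted instance can be turned, by a picking sequence, into an allocation $\bX$ of the original instance with $c_i(X_i)\le c_i'(X_i')$ for all $i$.
\end{lemma}
\begin{proof}
For $p=m,m-1,\dots,1$, the agent $i$ with $p\in X_i'$ picks her cheapest remaining chore.
At that moment $p$ chores remain, so the cheapest of them costs her at most $c_i'(p)$.
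\end{proof}

From now on, the instance is IDO.

\subsection{Computing a Fractional Allocation}\label{ssec:frac}

We lay the agents on a line, with agent $i$ occupying the interval $(S_{i-1},S_i]$.
Chore $p$ is offered to the part of the line to the right of $S_p/\ee$, with density $1/u$ at the point $u$.
Thus, for $i,p\ge 1$, the fraction of chore $p$ offered to agent $i$ is
\begin{equation}\label{eq:x}
x_{ip}=\int_{S_{i-1}}^{S_i}\mathbf 1\bigl[S_p\le \ee u\bigr]\,\frac{du}{u}
=\max\Bigl\{0,\ \min\Bigl\{\ell_i,\ 1+\ln\frac{S_i}{S_p}\Bigr\}\Bigr\},
\end{equation}
where we read $\ell_1$ as $+\infty$.
For each $i$, the fraction $x_{ip}$ is non-increasing in $p$.

The window $[S_p/\ee,S_p]$ alone covers chore $p$ exactly once.
Agents to the right of the window are offered the chore as well, so the fractions may sum to more than $1$.
This surplus is harmless for the costs, as the next lemma shows, and we will use it to pay for part of the rounding.

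\begin{lemma}\label{lem:fraccost}
For every agent $i$, we have $\sum_{p=1}^m x_{ip}\,c_i(p)\le\ee\cdot\WMMS_i$.
\end{lemma}
\begin{proof}
Let $d_P=x_{iP}-x_{i,P+1}$ for $P<m$, and let $d_m=x_{im}$.
These numbers are nonnegative, and $x_{ip}=\sum_{P=p}^m d_P$.
By Lemma~\ref{lem:prefix},
\[
\sum_{p=1}^m x_{ip}\,c_i(p)=\sum_{P=1}^m d_P\cdot c_i(\{1,\dots,P\})
\le\frac{\WMMS_i}{w_i}\sum_{P=1}^m d_P\,S_P
=\frac{\WMMS_i}{w_i}\sum_{p=1}^m x_{ip}\,w_p .
\]
For every $u>0$, the indices $p$ with $S_p\le\ee u$ form a prefix, whose total weight is at most $\ee u$.
Hence
\[
\sum_{p=1}^m x_{ip}\,w_p=\int_{S_{i-1}}^{S_i}\Bigl(\sum_{p\le m:\ S_p\le\ee u}w_p\Bigr)\frac{du}{u}\le\int_{S_{i-1}}^{S_i}\ee\,du=\ee\,w_i. \qedhere
\]
\end{proof}

\subsection{Rounding Scheme and Cost}\label{ssec:round}

Fix a parameter $\gamma\ge1$.
The \emph{quota} of agent $i$ for the first $P$ chores is
\[
g_i(P)=\gamma\sum_{p=1}^P x_{ip}.
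\]

\paragraph{The Algorithm.}
We go through the chores from the most costly to the least costly.
Each chore goes to an agent who can take it without exceeding her current quota.
The procedure is stated as Algorithm~\ref{alg:window}.

\begin{algorithm}[htbp]
\caption{The Sliding Window Algorithm}\label{alg:window}
\KwIn{Weights $w_1\ge\dots\ge w_n$, the number of chores $m$, and a parameter $\gamma$.}
Set $X_i\gets\emptyset$ for every $i\in N$\;
\For{$P=1,2,\dots,m$}{
Find the smallest $i\in N$ with $|X_i|<\lfloor g_i(P)\rfloor$\;
$X_i\gets X_i\cup\{P\}$\;
}
\KwOut{The allocation $\bX=(X_1,\dots,X_n)$.}
\end{algorithm}

\begin{example}
Let the weights be $(4,2,1,1)$, and let $m=6$ and $\gamma=1.45$.
The fractions of agent $1$ are approximately $1,\,0.595,\,0.440,\,0.307,\,0.307,\,0.307$.
Agents $2$, $3$ and $4$ are offered approximately $0.405$, $0.154$ and $0.134$ of every chore, respectively.
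Table~\ref{tab:example} shows the rounded quotas.
The algorithm returns $X_1=\{1,2,4,6\}$, $X_2=\{3,5\}$ and $X_3=X_4=\emptyset$.
\end{example}

\begin{table}[htbp]
\centering
\begin{tabular}{c|cccccc}
$P$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\ \hline
agent 1 & $1$ & $2$ & $2$ & $3$ & $3$ & $4$\\
agent 2 & $0$ & $1$ & $1$ & $2$ & $2$ & $3$\\
agent 3 & $0$ & $0$ & $0$ & $0$ & $1$ & $1$\\
agent 4 & $0$ & $0$ & $0$ & $0$ & $0$ & $1$
\end{tabular}
\caption{The values $\lfloor g_i(P)\rfloor$. Column $P$ sums to at least $P$.}
\label{tab:example}
\end{table}

The rest of this section proves the following theorem.

\begin{theorem}\label{thm:upper}
Every instance has a $1.45\,\ee$-WMMS allocation.
For rational weights, a $3.95$-WMMS allocation can be computed in polynomial time from the weights and the agents' rankings of the chores.
\end{theorem}

\subsubsection{Upper Bounding the Cost of an Agent}

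\begin{lemma}\label{lem:cost}
Suppose that
\begin{equation}\label{eq:cover}
\sum_{i\in N}\lfloor g_i(P)\rfloor\ge P\qquad\text{for all } P\in\{1,\dots,m\}.
\end{equation}
Then Algorithm~\ref{alg:window} allocates every chore, and its output is $\gamma\ee$-WMMS.
\end{lemma}
\begin{proof}
Only $P-1$ chores have been allocated before step $P$, so by~\eqref{eq:cover} a suitable agent exists.
Quotas are non-decreasing in $P$, and hence $|X_i\cap\{1,\dots,P\}|\le g_i(P)$ for all $i$ and $P$.

Set $c_i(m+1)=0$.
The differences $c_i(P)-c_i(P+1)$ are nonnegative because the instance is IDO.
Therefore
\begin{align*}
c_i(X_i)&=\sum_{P=1}^m|X_i\cap\{1,\dots,P\}|\cdot\bigl(c_i(P)-c_i(P+1)\bigr)\\
&\le\sum_{P=1}^m g_i(P)\cdot\bigl(c_i(P)-c_i(P+1)\bigr)=\gamma\sum_{p=1}^m x_{ip}\,c_i(p).
\end{align*}
By Lemma~\ref{lem:fraccost}, this is at most $\gamma\ee\cdot\WMMS_i$.
\end{proof}

\subsubsection{Upper Bounding the Loss from Rounding Down}

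It remains to verify~\eqref{eq:cover}.
Fix $P$ and write $g_i=g_i(P)$.
We use only the indices $1,\dots,P$.
An index $i>n$ has $g_i=0$, so including it changes nothing.
For $2\le i\le P$, let
\[
z_i=\gamma P\ell_i .
\]
By~\eqref{eq:x} we have $g_i\le z_i$, with equality if $S_P\le\ee S_{i-1}$.
Also, $z_2\ge z_3\ge\dots\ge z_P$.

Agent $i$ loses $\fr(g_i)$ in the rounding.
We offset this loss against the surplus that she contributes to the first $i-1$ chores.
Define her \emph{net loss} by
\[
D_1=\fr(g_1),\qquad D_i=\fr(g_i)-\frac{i-1}{P}\,z_i\quad(2\le i\le P).
\]

\begin{lemma}\label{lem:identity}
For every $\gamma$, we have $\sum_{i=1}^P\lfloor g_i\rfloor=\gamma P-\sum_{i=1}^P D_i$.
\end{lemma}
\begin{proof}
For every $p\le P$,
\[
\sum_{i=1}^P x_{ip}=\int_{S_p/\ee}^{S_P}\frac{du}{u}=1+\sum_{i=p+1}^P\ell_i .
\]
Summing over $p\le P$ and multiplying by $\gamma$ gives
\[
\sum_{i=1}^P g_i=\gamma P+\gamma\sum_{i=2}^P(i-1)\,\ell_i=\gamma P+\sum_{i=2}^P\frac{i-1}{P}\,z_i .
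\]
Subtracting the fractional parts proves the claim.
\end{proof}

For the remainder of this section, let $\gamma=1.45$.
Call an index $i\le P$ \emph{heavy} if $i=1$ or $z_i\ge1$, and \emph{light} otherwise.
Since the $z_i$ are non-increasing, the heavy indices are $1,\dots,a$ for some $a\ge1$.
Let $b=P-a$ be the number of light indices.

\begin{lemma}\label{lem:heavy}
Every heavy index $i$ satisfies $D_i\le 1-2(i-1)/P$, and the inequality is strict for $i=1$.
\end{lemma}
\begin{proof}
The case $i=1$, and the case $z_i\ge2$, follow from $\fr(g_i)<1$.

Now let $i\ge2$ and $1\le z_i<2$.
Then $P\ge2$ and $\ell_i<1.4/P$.
The inequality $\exp(y)-1\le y/(1-y/2)$ holds for $0\le y<2$, and it gives
\[
\frac{w_i}{S_{i-1}}=\exp(\ell_i)-1\le\frac{1.4}{P-0.7}.
\]
Because the weights are non-increasing,
\[
S_P\le S_{i-1}+(P-1)\,w_i\le 2.4\,S_{i-1}\le\ee S_{i-1}.
\]
Thus $g_i=z_i$, and so $\fr(g_i)=z_i-1$.
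We conclude that
\[
D_i=\Bigl(1-\frac{i-1}{P}\Bigr)z_i-1\le 2\Bigl(1-\frac{i-1}{P}\Bigr)-1=1-\frac{2(i-1)}{P}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:light}
For $0\le t\le b-1$, the light index $j=a+1+t$ satisfies
\[
D_j\le\frac{b-t}{P}\Bigl(1-\frac{2(t-1)}{5P}\Bigr).
\]
\end{lemma}
\begin{proof}
Since $\fr(g_j)\le g_j\le z_j$, we have
\[
D_j\le\Bigl(1-\frac{j-1}{P}\Bigr)z_j=\frac{b-t}{P}\,z_j .
\]
So it suffices to show that $z_j\le1-\frac{2(t-1)}{5P}$.
This is clear if $t\le1$, because $z_j<1$.
It is also clear if $w_j=0$, because then $z_j=0$.

In the remaining case, we use~\eqref{eq:ell} twice, together with the order of the weights:
\[
\frac1{\ell_j}\ge\frac{S_{j-1}}{w_j}\ge\frac{S_{a+1}+(t-1)\,w_j}{w_j}\ge\frac{S_{a+1}}{w_{a+1}}+t-1\ge\frac1{\ell_{a+1}}+t-1>\gamma P+t-1 .
\]
The last step holds because $z_{a+1}<1$.
Finally, $\gamma P+t-1\le 5P/2$, and therefore
\[
z_j\le\frac{\gamma P}{\gamma P+t-1}=1-\frac{t-1}{\gamma P+t-1}\le1-\frac{2(t-1)}{5P}. \qedhere
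\]
\end{proof}

\subsubsection{Putting the Bounds Together}

\begin{lemma}\label{lem:total}
For $\gamma=1.45$, we have $\sum_{i=1}^P D_i<0.45\,P+1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:heavy}, the heavy indices contribute strictly less than
\[
a-\frac{a(a-1)}{P}=\frac{a(b+1)}{P}.
\]
For the light indices, we use $\sum_{t=0}^{b-1}(b-t)=b(b+1)/2$ and $\sum_{t=0}^{b-1}(b-t)\,t=(b^3-b)/6$.
By Lemma~\ref{lem:light}, they contribute at most
\[
\frac{b(b+1)}{2P}-\frac{b^3-b}{15P^2}+\frac{b(b+1)}{5P^2}.
\]
Write $b=\beta P$ and $a=(1-\beta)P$, where $\beta\in[0,1]$.
Adding the two bounds gives
\[
\sum_{i=1}^P D_i<P\Bigl(\beta-\frac{\beta^2}{2}-\frac{\beta^3}{15}\Bigr)+\Bigl(1-\frac\beta2+\frac{\beta^2}{5}+\frac{4\beta}{15P}\Bigr).
\]
The second bracket is at most $1-\beta/2+\beta/5+4\beta/15\le1$.

The first bracket is a concave function $f(\beta)$ on $[0,1]$, with $f(0.85)<0.448$ and $f'(0.85)=0.0055$.
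It lies below its tangent at $0.85$, so $f(\beta)<0.448+0.15\cdot0.0055<0.45$ on the whole interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:identity} and~\ref{lem:total}, for every $P$ we have
\[
\sum_{i\in N}\lfloor g_i(P)\rfloor>1.45\,P-0.45\,P-1=P-1 .
\]
The left-hand side is an integer, so~\eqref{eq:cover} holds.
Lemma~\ref{lem:cost} then gives a $1.45\,\ee$-WMMS allocation of the sorted instance, and Lemma~\ref{lem:ido} transfers it to the original instance.

To obtain a polynomial-time algorithm, we replace each quota $g_i(P)$ by a rational number in the interval $[g_i(P),\,g_i(P)+10^{-3}]$.
By~\eqref{eq:x}, this only requires approximating logarithms of rational numbers.
The quotas have not decreased, so~\eqref{eq:cover} still holds.

If agent $i$ now receives her $k$-th chore at step $p$, then $k\le g_i(p)+10^{-3}$, and hence $k\le g_i(p)/0.999$.
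It follows that $|X_i\cap\{1,\dots,P\}|\le g_i(P)/0.999$ for all $P$.
The proof of Lemma~\ref{lem:cost} then gives the ratio $1.45\,\ee/0.999<3.95$.
Algorithm~\ref{alg:window} does not read the costs, and the picking sequence of Lemma~\ref{lem:ido} needs only the rankings.
\end{proof}

\section{Agents with Steep Weights}\label{sec:steep}

The rounding loss is large only when many agents of similar weight together carry a constant fraction of the cumulative weight.
In this section we exclude that situation and obtain matching bounds in the limit.

\begin{definition}[Steep Weights]
The weights are $\eta$-steep if $w_i\le\eta\cdot S_{i-1}/(i-1)$ for all $i\ge2$.
\end{definition}

\begin{theorem}\label{thm:steep}
Let $0<\eta\le1/9$.
Every instance with $\eta$-steep weights has a $(1+3\sqrt\eta)\,\ee$-WMMS allocation.
Some instance with $\eta$-steep weights has no $\alpha$-WMMS allocation for any $\alpha<(1-2\eta)\,\ee$.
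\end{theorem}
\begin{proof}
For the upper bound, let $\gamma=1+3\sqrt\eta\le2$, and fix $P$.
By~\eqref{eq:ell} and steepness, $z_i\le\gamma\eta P/(i-1)$ for $2\le i\le P$.
For these indices, $D_i\le\fr(g_i)\le\min\{1,z_i\}\le\sqrt{z_i}$.
Together with $D_1<1$, this gives
\[
\sum_{i=1}^P D_i<1+\sqrt{\gamma\eta P}\,\sum_{j=1}^{P-1}\frac1{\sqrt j}\le1+2\sqrt{\gamma\eta}\,P\le1+3\sqrt\eta\,P .
\]
By Lemma~\ref{lem:identity}, we get $\sum_{i\in N}\lfloor g_i(P)\rfloor>P-1$.
So~\eqref{eq:cover} holds, and Lemmas~\ref{lem:cost} and~\ref{lem:ido} complete the argument.

For the lower bound, take the instance of Section~\ref{sec:lower} with $\epsilon=\eta/2$.
An agent $i\ge2$ belongs to some level $k\ge2$, and hence $i-1\le2n_k$ and $S_{i-1}\ge r^{k-1}$.
Therefore
\[
(i-1)\,w_i\le2\delta_k=2\epsilon\,r^{k-1}\le\eta\,S_{i-1}.
\]
The weights are thus $\eta$-steep, and Theorem~\ref{thm:lower} applies.
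\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

We have shown that the optimal approximation ratio for weighted maximin shares of chores lies between $\ee$ and $1.45\,\ee$, and that it tends to $\ee$ as the weights become steep.

The main open question is whether $\ee$ is the answer for all weights.
Our fractional allocation already achieves this ratio, so the entire gap comes from rounding down.
Our rounding never looks at the costs.
A scheme that lets a light agent round up whenever the extra chore happens to be cheap for her might do better.
It would also be interesting to determine the best ratio achievable from rankings alone.
Finally, our lower bound uses a very large number of agents, and we do not know the optimal ratio for any fixed $n\ge3$.

\begin{thebibliography}{99}

\bibitem{ACL} H.~Aziz, H.~Chan, and B.~Li. Weighted maxmin fair share allocation of indivisible chores. In \emph{IJCAI}, 2019.

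\bibitem{BL} S.~Bouveret and M.~Lema\^itre. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. \emph{Autonomous Agents and Multi-Agent Systems}, 30(2):259--290, 2016.

\bibitem{Budish} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem{CK} M.~Chrobak and C.~Kenyon-Mathieu. Competitiveness via doubling. \emph{ACM SIGACT News}, 37(4), 2006.

\bibitem{EG} T.~Ezra and T.~Garbuz. Improved impossibility bounds for maximin share allocations. arXiv:2609.15085, 2026.

\bibitem{Farhadi} A.~Farhadi, M.~Ghodsi, M.~Hajiaghayi, S.~Lahaie, D.~Pennock, M.~Seddighin, S.~Seddighin, and H.~Yami. Fair allocation of indivisible goods to asymmetric agents. \emph{Journal of Artificial Intelligence Research}, 64:1--20, 2019.

\bibitem{FH} U.~Feige and X.~Huang. On picking sequences for chores. In \emph{EC}, 2023.

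\bibitem{GSW} J.~Garg, E.~Sharma, and X.~Wu. Tight subsidy bounds for weighted proportional allocation of mixed manna. arXiv:2609.15208, 2026.

\bibitem{HS} X.~Huang and E.~Segal-Halevi. A reduction from chores allocation to job scheduling. In \emph{EC}, 2023.

\bibitem{LWX} B.~Li, F.~Wang, and S.~Xing. Constant weighted maximin share approximations for chores. arXiv preprint, 2025.

\bibitem{SS} M.~Seddighin and S.~Seddighin. Fair assignment of indivisible chores to asymmetric agents. arXiv preprint, 2025.

\bibitem{WLL} F.~Wang, B.~Li, and P.~Lu. Improved approximation of weighted MMS fairness for indivisible chores. In \emph{IJCAI}, 2024.

\bibitem{WZZ} X.~Wu, C.~Zhang, and S.~Zhou. One quarter each (on average) ensures proportionality. In \emph{WINE}, 2023.

\end{thebibliography}

\end{document}
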